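# Exact far-field correlations of hexagonal Kerr patterns: when spots at 120° beat twin beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the intensity correlations among the six fundamental spots of a hexagonal pattern in a Kerr cavity. The formulas hold for the continuous Lugiato–Lefever model at large negative detuning, with a controlled error. The known excess of the 120° correlation over the 180° one is not universal, and we locate the pump at which it changes sign. Phase stability favors it, however: whenever the twin spots of a phase-stable hexagon are below shot noise, the spots at 120° are quieter still. We construct hexagons that are spectrally stable on the whole plane and whose 120° pairs are 7.7 dB below shot noise in the output, while their twin pairs are 2.0 dB above it. At any detuning, some intracavity quadrature is strictly quieter than the total transverse momentum.

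## I. Introduction

Optical patterns carry quantum correlations between separate regions of the far field. The basic example is the stripe pattern of a Kerr cavity [1], whose two spots are twin beams with an intensity difference below shot noise [2]. In two transverse dimensions the same cavity forms hexagons [3], and several four-wave-mixing processes compete.

Grynberg and Lugiato [4] found a combination of four spot intensities that commutes with the Hamiltonian of a seven-mode model. Gatti and Mancini [5] calculated its spectrum exactly. They also showed that several combinations of quadratures obey closed $2\times2$ equations, which they evaluated on a numerically computed steady state. Gomila and Colet [6] removed the seven-mode truncation. By numerical diagonalization and simulation they found that spots at 120° are more strongly correlated than opposite spots, and that spots at 60° are the least correlated. They noted that momentum conservation does not account for this ordering. The Bloch stability of these hexagons has also been studied numerically [7]. As far as we know, the ordering has not been derived, its range of validity is unknown, and it has not been established whether the 120° correlation can be nonclassical.

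In this paper we answer these questions in a limit of the continuous model, $\theta\to-\infty$, in which the hexagons keep a finite amplitude and are explicit. We find the following.

- **(a)** The correlations between fundamental spots have closed forms, with error $O(1/|\theta|)$. The 60° correlation is always the weakest, and one polynomial inequality decides between 120° and 180°.
- **(b)** For the wave number of fastest growth, that inequality reverses at 1.092 times the threshold pump intensity.
- **(c)** In a phase-stable hexagon of the family studied here, twin spots are never the quietest nonclassical pair.
- **(d)** There are hexagons, spectrally stable on the whole plane, whose 120° pairs are below shot noise and whose twin pairs are above it.

One further result holds at every detuning.

- **(e)** The transverse momentum is the most strongly damped observable [6], but it is never the quietest one.

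Noise is treated in the linearized approximation throughout. No simulation is used, and the decimals quoted are values or roots of displayed expressions.

The paper is organized as follows. Section II presents the model and the hexagons. Section III reduces the linearized dynamics and bounds the error. Section IV treats the near field and proves stability on the plane. Section V treats the far field, and Sec. VI concludes.

## II. Description of the model

The intracavity field obeys [1]
$$\partial_tE=-(1+i\theta)E+i\nabla^2E+E_0+i|E|^2E+\xi(\mathbf r,t),\tag{1}$$
where $\xi$ is isotropic complex white noise. Our field is $\sqrt2$ times that of Ref. [6]. The homogeneous state $E_s$ loses stability at $|E_s|^2=1$, and the wave number of fastest growth satisfies $k_u^2=2|E_s|^2-\theta$.

We measure variances in units of those of the empty cavity. The linearized quantum Langevin equations [5] have the same drift as the linearization of Eq. (1), and isotropic vacuum noise. Our variances are therefore also the quantum ones to leading order in the inverse photon number, and the value 1 is shot noise.

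A hexagon is a stationary solution $E_h=\sum_{\mathbf K}a_{\mathbf K}e^{i\mathbf K\cdot\mathbf r}$ with the full point symmetry of the lattice generated by
$$\mathbf k_j=k(\cos\varphi_j,\sin\varphi_j),\qquad \varphi_j=\pi j/3 .$$
We call these six vectors the *ring*. Write $b=a_{\mathbf 0}$, $a=a_{\mathbf k_j}$ and $\Delta=\theta+k^2$. The equation for $\mathbf K=0$ fixes the pump, and the others read
$$[1+i(\Delta+|\mathbf K|^2-k^2)]\,a_{\mathbf K}=i\,(|E_h|^2E_h)_{\mathbf K}.\tag{2}$$

We let $k\to\infty$ with $b$ and $\Delta$ fixed. Then $\theta\to-\infty$, well inside the non-bistable regime, and $|E_s|^2=|b|^2+O(k^{-2})$.

Every harmonic has $|\mathbf K|^2-k^2\ge2k^2$, so Eq. (2) for the harmonics is a contraction in $\ell^1$. Its solution is smooth in $(a,b,\Delta)$ and is $O(k^{-2})$ together with its derivatives. It also satisfies $\sum|\mathbf K|^2|a_{\mathbf K}|=O(1)$, the sum running over the harmonics. Hence
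$$E_h=b+af+O(k^{-2}),\qquad f=\sum_je^{i\mathbf k_j\cdot\mathbf r}.$$

The coefficients of $f^2$ and $f^3$ on the ring are 2 and 15. With $R=|a|^2$ and $\zeta=b/a$, the limiting ring equation is
$$1+i\Delta=iR\,(\zeta^2+2|\zeta|^2+4\zeta+2\zeta^*+15).$$
It becomes explicit if $\zeta$ is used as the parameter. Put $\zeta=\tau-i\nu$ and $V=\nu^2$. Then
$$R=\frac1{2\nu(1+\tau)},\qquad |b|^2=R(\tau^2+V),\qquad \Delta=R(3\tau^2+V+6\tau+15).\tag{3}$$

We study the family $\tau,\nu>0$. The Jacobian of the ring equation with respect to $a$ is the matrix $M_0$ of the next section. Where it is invertible, the implicit function theorem gives an exact hexagon of Eq. (1) for all large $k$, within $O(k^{-2})$ of Eq. (3). We label that hexagon by $(\tau,V)$ and abbreviate
$$T=\tau^2+2\tau+5,\qquad A=\tau^2+4\tau+6 .$$

## III. Linearization around the hexagonal pattern

Let $\chi=\arg a$. For a Bloch vector $\mathbf q$, let $u_{\mathbf K}$ and $v_{\mathbf K}$ be the amplitudes at $\mathbf K+\mathbf q$ of $e^{-i\chi}\delta E$ and of its conjugate. A growth rate $\lambda=\mu-1$ satisfies
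$$\mu u=i(P-\delta)u+iGv,\qquad \mu v=-i(P-\delta)v-iG^\dagger u.\tag{4}$$
Here $\delta$ is diagonal with entries $|\mathbf K+\mathbf q|^2-k^2$. The operators $P$ and $G$ multiply by $2|E_h|^2-\Delta$ and $e^{-2i\chi}E_h^2$. As $k\to\infty$ they tend in norm to $2R|\zeta+f|^2-\Delta$ and $R(\zeta+f)^2$.

Restricted to the ring, $P$ and $G$ are diagonal in the channels $e^{im\varphi_j}$, and channels $\pm m$ are degenerate. For $m=0,1,2,3$, the function $f$ acts as $2,1,-1,-2$ and $f^2$ acts as $15,5,3,5$. With $u=x+iy$ and $v=x-iy$ we obtain
$$\lambda\binom xy=M_m\binom xy+\delta\binom y{-x},\qquad M_m=\begin{pmatrix}-\alpha_m&-L_m^-\\ L_m^+&\alpha_m-2\end{pmatrix},\tag{5}$$
where $\delta$ mixes the channels when $\mathbf q\neq0$. The entries are:

| $m$ | $(1+\tau)\alpha_m$ | $L_m^+/R$ | $L_m^-/R$ | $\det M_m$ |
|---|---|---|---|---|
| 0 | $-1$ | $6(\tau+5)$ | $2(V-\tau^2-\tau)$ | $4R^2d_0$ |
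| 1 | $0$ | $0$ | $2(V-T)$ | $0$ |
| 2 | $2$ | $-6(2\tau+1)$ | $2(V-A)$ | $4R^2d_2$ |
| 3 | $3$ | $-18\tau$ | $2(V-\tau^2-5\tau-5)$ | $12R^2d_3$ |

Using $(1+\tau)^{-1}=2\nu R$, one finds
$$\begin{aligned}d_0&=(\tau+12)V-3\tau(\tau+1)(\tau+5),\\ d_2&=3(2\tau+1)A-(2\tau+3)V,\\ d_3&=3\tau(\tau^2+5\tau+5)-(\tau+1)V.\end{aligned}\tag{6}$$
The blocks $m=1,2,3$ correspond to those of Ref. [5], made explicit by Eq. (3). The Goldstone modes are the $x$ components of the channels $m=\pm1$.

We call a hexagon *cell-stable* if its spectrum at $\mathbf q=0$ lies in $\mathrm{Re}\,\lambda<0$, apart from a zero of algebraic multiplicity two. Since $\mathrm{tr}\,M_m=-2$, the limiting condition is
$$d_0,\ d_2,\ d_3>0,\tag{7}$$
which we assume from now on.

We now show that the blocks describe the full equation, including its noise. Let $\mathcal L$ be the linearized operator at $\mathbf q=0$, and $\Pi$ the orthogonal projector on the two Goldstone modes. Then
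$$\mathcal L-\Pi=-ik^2\Omega+B+O(k^{-2}).$$
The operator $B$ is bounded and independent of $k$. The diagonal operator $\Omega$ has the integer entries $\pm(|\mathbf K|^2/k^2-1)$, with the upper sign on $u$ and the lower on $v$.

Put $B_\vartheta=e^{i\vartheta\Omega}Be^{-i\vartheta\Omega}$ and define the bounded operators
$$\bar B=\frac1{2\pi}\int_0^{2\pi}B_\vartheta\,d\vartheta,\qquad \mathcal Z=\frac1{2\pi}\int_0^{2\pi}(\vartheta-\pi)B_\vartheta\,d\vartheta .$$
They satisfy $-i[\Omega,\mathcal Z]=\bar B-B$. Conjugation with $1+\mathcal Z/k^2$ therefore turns $\mathcal L-\Pi$ into $-ik^2\Omega+\bar B$, up to $O(k^{-2})$ in operator norm.

The operator $\bar B$ couples $u_{\mathbf K}$ to $v_{\mathbf K'}$ only if $|\mathbf K|^2+|\mathbf K'|^2=2k^2$. Since $|\mathbf K|^2/k^2\in\{0,1,3,4,\dots\}$, both vectors must lie on the ring. Off the ring, the averaged generator is thus $-1$ plus an anti-Hermitian operator. On the ring it consists of the blocks $M_m$, with the Goldstone eigenvalue moved to $-1$.

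By Eq. (7) and Duhamel's formula, the semigroup of $\mathcal L-\Pi$ decays exponentially, uniformly in $k$. It differs from the averaged semigroup by $O(k^{-2}e^{-\gamma t})$ for some $\gamma>0$. The hexagon is therefore cell-stable for large $k$.

Finally, let $w$ be orthogonal to the Goldstone modes in the real scalar product. The normalized quadrature $\langle w,\delta E\rangle$ has stationary variance
$$\mathrm{Var}(w)=2\int_0^\infty\|e^{\mathcal L^\dagger t}w\|^2dt .\tag{8}$$
On such vectors $\mathcal L^\dagger=(\mathcal L-\Pi)^\dagger$. Consequently, *the variances and noise spectra of these ring quadratures equal those of the blocks $M_m$ up to $O(k^{-2})$*, uniformly on compact subsets of the region (7).

## IV. Fluctuations in the near field

### A. Soft modes

Let $\mathbf q$ have direction $\psi$, and keep $h=k|\mathbf q|$ fixed as $k\to\infty$. On the ring, $\delta_j=2h\cos(\varphi_j-\psi)$. Use the normalized channel functions
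$$\cos m(\varphi_j-\psi)\ \ (m=0,1,2),\qquad (-1)^j,\qquad \sin m(\varphi_j-\psi)\ \ (m=2,1).$$
We label them $0,1,2,3,2',1'$. In this basis $\delta$ is a linear chain with successive couplings
$$\sqrt2h,\qquad h,\qquad g=\sqrt2h\cos3\psi,\qquad -\sqrt2h\sin3\psi,\qquad h.\tag{9}$$

The right and left null vectors of $M_1$ are $(1,0)$ and $(1,e)$, with $e=(T-V)R$. In second-order perturbation theory, a neighboring site $m$ with coupling $c$ contributes $-c^2(\alpha_m+eL_m^-)/\det M_m$ to $\lambda$. The longitudinal and transverse soft modes therefore have $\lambda\simeq-D_{L,T}\,k^2q^2$, with
$$D_T=\frac{\beta_2}{2d_2},\qquad D_L=\frac{\beta_2}{2d_2}+\frac{\beta_0}{d_0},\tag{10}$$
$$\beta_0=(T-V)(V-\tau^2-\tau)-2(1+\tau)V,\qquad \beta_2=(T-V)(V-A)+4(1+\tau)V .$$
Their stationary variances are $(1+e^2)/(D_{L,T}k^2q^2)$ to leading order. This gives the coefficient of the long-wavelength divergence described in Ref. [6]. As usual for hexagons [8], we call the pattern *phase-stable* if $D_L,D_T>0$.

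The expansion is uniform in $k$. For bounded $\lambda$ and $k\mathbf q$, the off-ring block of Eq. (4) has an inverse of order $k^{-2}$. Eliminate that block, and then the ten damped ring variables. What remains is a $2\times2$ matrix, analytic near $(\lambda,k\mathbf q)=0$, which converges uniformly as $k\to\infty$. It vanishes at the origin by translation invariance and is even in $\mathbf q$ by inversion symmetry. Its zeros are thus $\lambda=-[D_{L,T}+o(1)]k^2q^2$ as $k\to\infty$ and $h\to0$.

Phase stability does not exclude instabilities at finite $\mathbf q$. In the rest of this section we exclude them near the point
$$\tau=1,\quad V=8,\qquad R^2=\tfrac1{128},\quad |b|^2=9R\approx0.80,\quad \Delta=2\sqrt2 .\tag{11}$$
There $(d_0,d_2,d_3)=(68,59,17)$, $D_T=32/59$ and $D_L=72/1003$.

### B. Sidebands of the ring

At the point (11), put $\kappa=6R$, so that $\kappa^2=9/32$. The table gives
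$$\alpha_m=(-\tfrac12,0,1,\tfrac32),\qquad L_m^-=(2,0,-1,-1)\kappa,\qquad L_m^+=3L_m^- .$$
We show that the chain has no eigenvalue $\lambda=i\omega$ for any $h>0$. It is stable for small $h$, so by continuity it is then stable for all $h>0$.

The term containing $\delta$ in Eq. (5) conserves the norm. An eigenvector with imaginary eigenvalue therefore satisfies $\sum\mathcal E_m=0$, where the sum runs over the six sites and
$$\mathcal E_m=\alpha_m|x_m|^2+(2-\alpha_m)|y_m|^2-2L_m^-\,\mathrm{Re}\,x_m^*y_m .$$
Here $\mathcal E_1=2|y_1|^2$, the forms $\mathcal E_2$ and $\mathcal E_3$ are positive definite, and $\mathcal E_3\ge\frac{15}{16}|x_3|^2$. Only $\mathcal E_0$ can be negative.

Set $z=2i\omega$, $s=1/(8h^2)$, $x=x_0$ and $p=y_0/\sqrt2$. The equations at sites 0 and 1, and the $y$ equation at site 2, give successively
$$\begin{aligned}U&\equiv2\sqrt2\,hy_1=(z-1)x+3p, &W&\equiv4hx_1=9x-2(z+5)p,\\ X&\equiv x_2/\sqrt2=-x-s(z+4)U, &Y&\equiv y_2/2=-p+szW/2,\\ Z&\equiv-4gx_3=4(z+2)Y+9X+W .\end{aligned}$$
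Since $g^2\le2h^2$, we have $\mathcal E_3\ge\frac{15}{64}s|Z|^2\ge\frac3{16}s|Z|^2$. Hence $\Phi\equiv\Phi_0+\frac3{16}s|Z|^2\le0$, where
$$\Phi_0=-\tfrac12|x|^2+5|p|^2-3\,\mathrm{Re}\,x^*p+2s|U|^2+2|X|^2+4|Y|^2+3\,\mathrm{Re}\,X^*Y .$$

We claim that $\Phi$ is a positive definite form in $(x,p)$. With $\rho=4\omega^2s\ge0$, expansion gives $\Phi_0=A_1|x|^2+A_2|p|^2+\mathrm{Re}(A_3x^*p)$, where
$$\begin{aligned}A_1&=2\rho^2-2\rho+\tfrac32+(\tfrac{149}2\rho-14)s+32s^2,\\ A_2&=4\rho^2-8\rho+9+(127\rho+54)s+288s^2,\\ A_3&=3\rho^2-6\rho+(24-\tfrac{351}2\rho)s-192s^2-2i\omega s(54\rho+90s-42).\end{aligned}$$
Moreover $Z=p_*x-x_*p$, with
$$x_*=6(z+3)+s(4z^3+28z^2+67z+108),\qquad p_*=9s(z^2+z+4).$$
The formula for a rank-one update of a determinant yields $4\det\Phi=H_1+\frac34H_2$, where $H_1=4A_1A_2-|A_3|^2$ and $H_2=s\,\Phi_0(x_*,p_*)$. Explicitly,
$$\begin{aligned}H_1={}&(23\rho^4-60\rho^3+124\rho^2-120\rho+54)+(345\rho^3-906\rho^2+1984\rho-180)s\\&+(\tfrac{5175}4\rho^2+19332\rho-720)s^2+26588\rho s^3,\\ H_2={}&\rho(6-4\rho)^2(2\rho^2-2\rho+\tfrac32)+(716\rho^4-2544\rho^3+3891\rho^2-1458\rho+486)s\\&+(5340\rho^3+15096\rho^2+\tfrac{17433}2\rho+1296)s^2\\&+(50267\rho^2+146896\rho+648)s^3+272816\rho s^4 .\end{aligned}$$

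We inspect $H_1+\frac34H_2$ power by power in $s$.

- The coefficient of $s^0$ is at least $\rho^2(23\rho^2-60\rho+40)+(84\rho^2-120\rho+54)$.
- The coefficient of $s^1$ is $\rho^2(537\rho^2-1563\rho+\frac{8049}4)+\frac12(1781\rho+369)$.
- The higher powers have only positive coefficients in $\rho$. In particular, the constant term at order $s^2$ is $972-720$.

The three quadratics in parentheses have negative discriminants, so $\det\Phi>0$. Since also $A_2>0$, the claim follows.

Thus $x=p=0$, and the amplitudes at sites 0, 1 and 2 vanish. The identity $\sum\mathcal E_m=0$ then makes sites 3 and $2'$ vanish. The equation at site $2'$ does the same for site $1'$. There is therefore no such eigenvector.

### C. Arbitrary Bloch vectors

*For all $(\tau,V)$ in a neighborhood of $(1,8)$ and all sufficiently large $k$, every eigenvalue of Eq. (4) has $\mathrm{Re}\,\lambda<0$, for every $\mathbf q$, except for the two Goldstone modes.*

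Suppose not. Then there is a sequence with $k\to\infty$, $(\tau,V)\to(1,8)$, $\mathbf q\ne0$ in the Brillouin zone and $\mathrm{Re}\,\mu\ge1$. Equation (4) gives
$$\mathrm{Re}\,\mu\,\|u\|^2=\mathrm{Re}\langle u,iGv\rangle=\mathrm{Re}\,\mu\,\|v\|^2,$$
so we may take $\|u\|=\|v\|=1$. It also shows that $(\delta+\mathrm{Im}\,\mu)u$ and $(\delta-\mathrm{Im}\,\mu)v$ are bounded.

Pass to a subsequence along which $\mathbf q/k$ converges and $\mathrm{Im}\,\mu/k^2\to-\phi$. Conjugating and exchanging $u$ with $v$ if necessary, we have $0\le\phi\le1$. In units of $k$, the vectors $u$ and $v$ concentrate on the lattice points of two concentric circles. The outer circle, carrying $u$, has squared radius $1+\phi$. The inner one, carrying $v$, has squared radius $1-\phi$.

The block of the limiting $G$ between these two sets must have norm at least 1. The nonzero entries of $G$ and $P$ depend only on the distance between lattice points:

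| distance | $0$ | $1$ | $\sqrt3$ | $2$ |
|---|---|---|---|---|
| $G$ | $G_0=-R-i/2$ | $G_1=4R-i/2$ | $2R$ | $R$ |
| $P$ | $-2R$ | $8R$ | $4R$ | $2R$ |

Note that $|G_0|^2=33/128$ and $|G_1|^2=3/8$.

*Case $\phi=0$.* If two lattice points lie on a unit circle, its center is a lattice point. Otherwise the block is at most the single entry $G_0$, which is too small. So the circle is the ring, and $\mathbf q/k\to0$.

If $h\to\infty$, then $u$ concentrates on at most two ring vectors with equal projection on the limiting direction of $\mathbf q$, and $v$ on their opposites. The norm is then at most $R+|G_1|<1$. If $h$ has a positive limit, we contradict Sec. IV B. If $h\to0$, then $\lambda\to0$ by Eq. (7), and we contradict Sec. IV A.

*Case $\phi>0$.* Points on the inner circle are at mutual distance $1$ or $\sqrt3$. The possibilities are as follows.

1. *One point.* The outer circle contains at most two points of each shell around it. The squared norm is at most $2(|G_1|^2+5R^2)=53/64$.

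2. *Three or more points.* Three such points on a circle of radius below 1 form a unit triangle. The squared distances from its center to the lattice are $\frac13,\frac43,\frac73,\dots$. The outer circle has squared radius $\frac53$ and is empty.

3. *Two points $(0,\pm\sqrt3/2)$.* The center is $(c,0)$ with $|c|<\frac12$. An outer point $(n_1,n_2)$ satisfies $2c^2-2n_1c+n_1^2+n_2^2=\frac54$, which requires $n_1^2+2n_2^2\le\frac52$. The candidates $(\pm\frac12,0)$, $(\pm\frac32,0)$, $(0,\pm\frac{\sqrt3}2)$ and $(\pm1,\pm\frac{\sqrt3}2)$ all give $|c|=\frac12$ or $1$. The outer circle is empty.

4. *Two points $(\pm\frac12,0)$.* The center is $(0,c)$ with $|c|<\frac{\sqrt3}2$. Now $2c^2-2n_2c+n_1^2+n_2^2=\frac74$, which requires $2n_1^2+n_2^2\le\frac72$. There are two admissible configurations. One has a single outer point $(0,\pm\frac{\sqrt3}2)$, and squared norm $2|G_1|^2=\frac34$. The other has $c=0$ and the four outer points $(\pm1,\pm\frac{\sqrt3}2)$.

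Only this last configuration remains. Let $\mathbf q'$ be the deviation of $\mathbf q$ from its center. If $k|\mathbf q'|\to\infty$, at most two outer points carry weight, and the squared norm is at most $2(|G_1|^2+4R^2)=\frac{13}{16}$. Otherwise Eq. (4) has a limit on the six points, after removal of the frequency $3k^2/4$. In that limit $\delta$ is odd under the inversion $\mathcal I$ through the center.

Classify vectors by their parities under the two reflections.

- On the outer sectors $++,\,-+,\,+-,\,--$, the operator $P$ equals $4R,\,0,\,-4R,\,-8R$.
- On the inner sectors $+,\,-$, it equals $6R,\,-10R$.
- $G$ couples $+$ to $++$ and $-$ to $-+$, with squared moduli $2|G_1\pm2R|^2=\frac{17}{16}$ and $\frac9{16}$.

Let $z_\pm$ be the two contributions to $\langle u,iGv\rangle$. We have $\mathrm{Re}(z_++z_-^*)\ge1$ and $|z_++z_-^*|^2\le\frac{17}{16}$, so
$$|\mathrm{Im}(z_+-z_-)|\le\tfrac14 .\tag{12}$$
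The inequalities $\|Gv\|\ge1$ and $\|G^\dagger u\|\ge1$ give
$$|v_-|^2\le\tfrac18,\qquad \tfrac12|u_{-+}|^2+\tfrac{17}{16}\big(|u_{+-}|^2+|u_{--}|^2\big)\le\tfrac1{16}.$$
Hence $\pi_u=\langle u,\mathcal Iu\rangle$ and $\pi_v=\langle v,\mathcal Iv\rangle$ are at least $\frac34$, and $|u_{--}|^2\le\frac1{17}$.

Take the scalar products of the two limiting equations with $\mathcal Iu$ and $\mathcal Iv$, and keep the imaginary parts. The detuning drops out because $\mathcal I\delta$ is anti-Hermitian. Eliminating $\mathrm{Im}\,\mu$ gives
$$-\Big(\frac1{\pi_u}+\frac1{\pi_v}\Big)\mathrm{Im}(z_+-z_-)=\frac{\langle u,\mathcal IPu\rangle}{\pi_u}+\frac{\langle v,\mathcal IPv\rangle}{\pi_v}\ge\Big(4-\frac{16}{17}\Big)R+6R>9R .$$
Therefore $|\mathrm{Im}(z_+-z_-)|>27R/8>\frac14$. This contradicts Eq. (12) and completes the proof.

## V. Fluctuations and correlations in the far field

### A. Intensity fluctuations and correlations

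Let $n_j$ be the intensity fluctuation of spot $j$, normalized to shot noise. It is proportional to $\mathrm{Re}\,u_{\mathbf k_j}$ and is unaffected by the Goldstone modes. For any cell-stable hexagon, at any detuning, symmetry gives
$$\langle n_jn_{j+l}\rangle=\tfrac16\Big[F_0+2F_1\cos\tfrac{\pi l}3+2F_2\cos\tfrac{2\pi l}3+(-1)^lF_3\Big],$$
where $F_m$ is the Fano factor of channel $m$.

The normalized noise of an intensity difference is $Q=\frac12\langle(n_j-n_{j+l})^2\rangle$. The correlation coefficient used in Ref. [6] is $C=1-Q/\langle n_j^2\rangle$. A smaller $Q$ thus means a stronger correlation, and $Q<1$ is nonclassical. We obtain
$$Q_{120}=\frac{F_1+F_2}2,\qquad Q_{180}=\frac{2F_1+F_3}3,\qquad Q_{60}=Q_{120}+Q_{180}-F_1 .\tag{13}$$

This shows why momentum conservation cannot fix the ordering. It constrains only the channel $m=1$. The 120° pairs are blind to the channel $m=3$, which transfers light between the two interlaced triangles of spots. The twin pairs are blind to the rhombic channel $m=2$.

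Since $x_j$ and $y_j$ are Fourier components of real fields, the intensity quadrature is $x$ in the even channels and $y$ in the odd ones. The Lyapunov equation $M\Sigma+\Sigma M^{\rm T}=-2$ gives
$$\langle x^2\rangle=\frac12+\frac{(2-\alpha)^2+(L^-)^2}{2\det M},\qquad \langle y^2\rangle=\frac12+\frac{\alpha^2+(L^+)^2}{2\det M}.$$
For $m=1$, the variable $y$ is decoupled and has damping rate 2. Define
$$w_2=4\tau^2V+(V-A)^2,\qquad w_3=V+9\tau^2 .$$
Up to $O(k^{-2})$, the Fano factors are
$$F_0=\frac12+\frac{(2\tau+3)^2V+(V-\tau^2-\tau)^2}{2d_0},\quad F_1=\frac12,\quad F_2=\frac12+\frac{w_2}{2d_2},\quad F_3=\frac12+\frac{3w_3}{2d_3}.\tag{14}$$
Consequently
$$\boxed{Q_{120}=\frac12+\frac{w_2}{4d_2},\qquad Q_{180}=\frac12+\frac{w_3}{2d_3},\qquad Q_{60}=\frac12+\frac{w_2}{4d_2}+\frac{w_3}{2d_3}.}\tag{15}$$

The 60° pairs are always the least correlated, and
$$C_{120}>C_{180}\iff 2d_2w_3>d_3w_2 .\tag{16}$$
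This is result (a). The channels $m\neq0$ do not involve fluctuations of $b$. Equations (15) and (16) are therefore also exact for the linearized seven-mode model [4,5] at any detuning.

### B. Reversal of the ordering

The choice $k=k_u$ means $\Delta=2|b|^2$, that is, $V=\tau^2+6\tau+15$. The pump intensity relative to threshold is then
$$I=|b|^2=\frac{2\tau^2+6\tau+15}{2(1+\tau)\sqrt{\tau^2+6\tau+15}},$$
and
$$d_0=2(90+36\tau-\tau^3),\qquad d_2=4\tau^3+12\tau^2-27,\qquad d_3=2\tau^3+8\tau^2-6\tau-15 .$$
The derivative $dI/d\tau$ has the sign of $-d_0$. The branch is cell-stable between a fold at $\tau\approx6.99$ ($I\approx0.941$) and a triangular instability at $\tau\approx1.476$ ($I\approx1.117$).

On this branch,
$$2d_2w_3-d_3w_2=-8\tau^7-80\tau^6-216\tau^5-92\tau^4+558\tau^3+348\tau^2+702\tau+405 .$$
By Descartes' rule this has exactly one positive root, $\tau\approx1.631$, where $I\approx1.092$. Twin spots are the most correlated below this pump, and spots at 120° above it. This is result (b). At the triangular instability $F_3$ diverges, so $C_{120}\to1$ and $C_{180}\to-1$.

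On the same branch $D_T>0$, and
$$D_L=\frac{2\tau^3+10\tau^2+14\tau-15}{4\tau^3+12\tau^2-27}-\frac{\tau^3+17\tau^2+76\tau+90}{90+36\tau-\tau^3}.$$
The first fraction decreases with $\tau$ and the second increases. The difference is positive only for $\tau<1.660$, or $I>1.088$. In a wide cavity, the phase instability therefore removes almost all of the range with twin ordering.

### C. Phase stability and nonclassical pairs

A related statement holds at every wave number in the family.

*If a cell-stable hexagon of the family (3) is phase-stable and has $Q_{180}\le1$, then $Q_{120}<Q_{180}$.*

The hypothesis $Q_{180}\le1$ means $d_3-w_3=3\tau T-(\tau+2)V\ge0$. Phase stability means $\beta_2>0$ and
$$\beta_2/d_2>-2\beta_0/d_0.\tag{17}$$

We first show that $\tau<\frac32$. Consider the quadratics in $V$
$$\begin{aligned}-2\beta_0-\tau d_0&=2V^2-(5\tau^2+14\tau+6)V+\tau(\tau+1)(5\tau^2+19\tau+10),\\ \tau d_2-\beta_2-5(d_3-w_3)&=V^2-(4\tau^2+8\tau+5)V+7\tau^4+18\tau^3+37\tau^2-25\tau+30 .\end{aligned}$$
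Their discriminants are
$$-15\tau^4-52\tau^3+24\tau^2+88\tau+36,\qquad -12\tau^4-8\tau^3-44\tau^2+180\tau-95 .$$
Both are negative at $\tau=\frac32$ and decrease beyond it. For $\tau\ge\frac32$ we would thus have $\beta_2/d_2<\tau<-2\beta_0/d_0$, contrary to Eq. (17).

Next we show that $T-3<V<A$. The upper bound follows from $3\tau T<(\tau+2)A$, which is equivalent to $2\tau^3+\tau<12$. For the lower bound we use
$$-2\beta_0-\beta_2=3(V-T)(V-T+3),\qquad \tfrac13(d_2-d_0)=3\tau^3+15\tau^2+21\tau+6-(\tau+5)V .$$
Suppose $V\le T-3$, so that $-2\beta_0\ge\beta_2>0$. If $\tau\ge\frac12$, the second expression is at least $2\tau^3+8\tau^2+9\tau-4>0$. If $\tau<\frac12$, the bound $V\le3\tau T/(\tau+2)$ makes it at least $3(1-2\tau)(4-\tau)/(\tau+2)>0$. In either case $d_2>d_0$, which again contradicts Eq. (17).

Finally, put $c=2+3/(4\tau)$. For $\tau<\frac32$,
$$d_2-c\,d_3=\tfrac34(9+9\tau-7\tau^2)+\frac{3-\tau}{4\tau}V>0 .$$
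By Eq. (16), it suffices to prove $2cw_3-w_2>0$. This expression is concave in $V$, so we check the two ends of the interval.

At $V=T-3$ it equals
$$\tau^2(28-8\tau-4\tau^2)+(7\tau+3/\tau-5)>0 .$$
At $V=A$ it equals
$$36\tau^2+\tfrac{27}2\tau-A\big(4\tau^2-4-\tfrac3{2\tau}\big).$$
This is positive for $\tau\le1$, where the bracket is negative. For $1\le\tau<\frac32$ the bracket is at most 4, and the expression is at least $32\tau^2-\frac52\tau-24>0$. This proves result (c).

At the point (11), Eqs. (14) and (15) give
$$(F_0,F_1,F_2,F_3)=\big(\tfrac{38}{17},\tfrac12,\tfrac{50}{59},2\big),\qquad Q_{120}=\tfrac{159}{236},\qquad Q_{180}=1 .$$
The correlation coefficients are $C_{120}\approx0.42$, $C_{180}\approx0.13$ and $C_{60}\approx-0.02$. The channels $m=2,3$ have $\mathrm{Re}\,\lambda=-1$, like the modes held responsible for the ordering in Ref. [6].

For $\tau=1$ and $V$ slightly above 8,
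$$Q_{180}=\frac12+\frac{V+9}{66-4V}>1>Q_{120}.$$
By Sec. IV C, these hexagons are spectrally stable on the whole plane for large $k$.

The contrast is larger outside the cavity. For a single port, the input–output matrix is $2(-i\omega-M)^{-1}-1$ [5]. At zero frequency the intensity spectra are $S_1=0$ and
$$S_2=\frac{(4-2\alpha_2-\det M_2)^2+4(L_2^-)^2}{(\det M_2)^2},\qquad S_3=\frac{(2\alpha_3-\det M_3)^2+4(L_3^+)^2}{(\det M_3)^2}.$$
At the point (11), $S_2=1177/3481$ and $S_3=81/17$. Replacing $F_m$ by $S_m$ in Eq. (13) gives
$$Q^{\rm out}_{120}=\frac{1177}{6962}\ \ (-7.7\ {\rm dB}),\qquad Q^{\rm out}_{180}=\frac{27}{17}\ \ (+2.0\ {\rm dB}).\tag{18}$$
This completes result (d).

### D. Transverse momentum fluctuations

We now drop the limit $k\to\infty$. Let $E_h$ be any cell-stable hexagon, with all its harmonics.

Equation (8) defines a bounded quadratic form on the orthogonal complement $\mathcal H_0$ of the Goldstone modes. To see this, we use the Gearhart–Prüss theorem: a semigroup on a Hilbert space decays exponentially if its resolvent is uniformly bounded in $\mathrm{Re}\,\lambda>0$ [9]. In that half-plane, both diagonal blocks of Eq. (4) have inverses of norm at most 1. For large $|\mathrm{Im}\,\lambda|$, one of these inverses is $O(1/|\mathrm{Im}\,\lambda|)$, because $\delta$ is bounded below. The coupling $G$ is then a small perturbation. The remaining values of $\lambda$ are covered by cell stability.

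Let $\partial_1$ be the derivative along a mirror axis, and $\partial_2$ the derivative across it. The momentum along the axis is the quadrature $\ell=i\partial_1E_h\in\mathcal H_0$. From $\mathcal L\,\partial_1E_h=0$ we get
$$\mathcal L^\dagger\ell=-2\ell,\qquad \mathcal L\ell=2E_h^2\,\partial_1E_h^* .\tag{19}$$
The first relation is the known maximal damping of the momentum [5,6,10]. It gives $\mathrm{Var}(\ell)=\|\ell\|^2/2$, which is the familiar 3 dB limit of intracavity parametric squeezing [11].

Suppose that $\frac12$ were the minimum of $\mathrm{Var}(w)/\|w\|^2$ on $\mathcal H_0$. Then $\mathrm{Cov}(w,\ell)=\langle w,\ell\rangle/2$ for all $w\in\mathcal H_0$. On the other hand, Eqs. (8) and (19) give
$$\mathrm{Cov}(w,\ell)=2\langle(2-\mathcal L^\dagger)^{-1}w,\ell\rangle .$$
Take $w=(2-\mathcal L^\dagger)w'$ with $w'\in\mathcal H_0$ smooth. Comparing the two expressions gives $\langle w',(\mathcal L+2)\ell\rangle=0$. Hence $(\mathcal L+2)\ell$ is a real combination of $\partial_1E_h$ and $\partial_2E_h$.

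Mirror symmetry excludes $\partial_2E_h$, so
$$E_h^2\,\partial_1E_h^*=(c-i)\,\partial_1E_h$$
for some real constant $c$. On the nonempty open set where $\partial_1E_h\ne0$, this makes $|E_h|$ constant. There we then have $E_h^2\partial_1E_h^*=-|E_h|^2\partial_1E_h$, so $c-i$ would be real. This is impossible.

*Every cell-stable hexagon therefore has an intracavity quadrature with less than half the shot noise, and so is strictly quieter in that quadrature than in its momentum.* This is result (e). The minimality of the momentum fluctuations stated in Ref. [6] holds for the damping rate, but not for the variance.

## VI. Conclusions

We have derived the far-field correlations of Kerr hexagons in a controlled limit of the continuous model. The ordering of the 120° and 180° correlations is decided by the relative noise of a triangular and a rhombic channel, neither of which is constrained by momentum conservation. Both orderings occur in a single cell. Phase stability removes every case in which twin spots would be the best nonclassical pair.

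The anomaly found in Ref. [6] can also take a quantum form. There are hexagons, spectrally stable on the plane, in which the 120° pairs are well below shot noise while the twin pairs are above it.

The closed forms and the stability proof require $-\theta$ to be sufficiently large, and we have not estimated how large. They do not give numbers for the strongly anharmonic hexagons of Ref. [6]. To those patterns only Eq. (13) and the result of Sec. V D apply as they stand. Whether result (c) persists at moderate detuning remains open.
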